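# Short products in matrix semigroups and their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guttenberg, Lhote, Shirmohammadi and Worrell proved that a quotient of a finitely generated semigroup of rational $d\times d$ matrices has diameter at most $2^{2d(d+3)}N^d$ if every group in the Zariski closure meets at most $N$ congruence classes. We prove the bound $2^{d^{3/2+o(1)}}$, with no dependence on $N$. For finite semigroups of rational matrices we lower the diameter bound from $2^{O(d^2\log d)}$ to $2^{O(d\log d)}$, which is optimal up to the logarithm in the exponent. We also strengthen the other two finiteness criteria of those authors.

## 1. Introduction

Let $d\ge2$ and let $X$ be a finite nonempty set of rational $d\times d$ matrices. Write $\langle X\rangle$ for the semigroup it generates and $C$ for the Zariski closure of $\langle X\rangle$ over $\overline{\mathbb Q}$. For a congruence $\sim$, the *diameter* of $\langle X\rangle/{\sim}$ is the least $L$ such that every class contains a product of at most $L$ elements of $X$.

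A matrix semigroup is *rank-stable* if its elements all have the same rank. It is *stable* if they also have the same kernel and image. A matrix $a$ is rank-stable if $\operatorname{rk}a^2=\operatorname{rk}a$.

### Previous results

Guttenberg, Lhote, Shirmohammadi and Worrell [GLSW, Theorems 1–3] proved the following.

1. If every stable subsemigroup of $\langle X\rangle$ meets at most $N$ classes, then the quotient is finite, of size at most $(|X|(N+1))^{2^{O(d^2)}}$.
2. If every rank-stable subsemigroup meets at most $N$ classes, then the diameter is at most $\min\{2^{O(d^2N)},(N+1)^{2^{O(d)}}\}$.
3. If $\sim$ is a congruence on $C$ and every subgroup of $C$ meets at most $N$ classes, then the diameter is at most $2^{2d(d+3)}N^d$.

The third theorem is the one used in their applications. They give the lower bound $2^{d/2}-1$ for even $d$ and leave open whether the exponent $d^2$ is optimal.

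The classical case is that of a finite semigroup $\langle X\rangle$ with equality as the congruence. The best known diameter bound there is $2^{O(d^2\log d)}$, due to Bumpus, Haase, Kiefer, Stoienescu and Tanner [BHKST]; see also [AGLSW]. For irreducible semigroups, Kiefer and Ryzhikov [KR] obtained $3^{d^2}$. The best known lower bound is Panteleev's $2^{d+\Theta(\sqrt{d\log d})}$ [P], and [KR] lists the gap as an open problem.

### New results

**Theorem A.** *Let $\sim$ be a congruence on $C$ such that every subgroup of $C$ meets finitely many classes. Then $\langle X\rangle/{\sim}$ is finite and has diameter at most*
$$2^{O(d^{3/2}\log^5d)}.$$
*If every subgroup meets at most $N$ classes, the diameter is also at most $2^{O(d^{3/2}\sqrt{\log d})}N^d$.*

**Theorem B.** *If $\langle X\rangle$ is finite, then each of its elements is a product of at most $(2d)^{20d}$ elements of $X$.*

The remaining two results concern congruences on $\langle X\rangle$ and hold over any field.

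**Theorem C.** *If every rank-stable subsemigroup meets at most $N$ classes, then the diameter is less than $2^{d^2}N$.*

**Theorem D.** *The quotient is finite if and only if every finitely generated stable subsemigroup meets finitely many classes.*

All implied constants are absolute. The linear dependence on $N$ in Theorem C is optimal, as cyclic quotients of a one-generator semigroup show. Theorem D removes the uniformity hypothesis from the first criterion of [GLSW], but does not improve its numerical bound. We do not know whether the exponent $3/2$ in Theorem A is optimal. The classification of finite simple groups enters only in §3.4, through the results cited there.

## 2. Tools

Matrices act on row vectors in $V=\mathbb Q^d$. Put $S=\langle X\rangle\cup\{1\}$. We use the same symbol for a word and its product. We use freely that $\operatorname{rk}ab=\operatorname{rk}a$ implies $\ker ab=\ker a$, and that $\operatorname{rk}ab=\operatorname{rk}b$ implies $\operatorname{im}ab=\operatorname{im}b$.

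A nonempty word is *geodesic* if no shorter nonempty word over the same alphabet is congruent to it. Nonempty factors of geodesics are geodesic.

The first two lemmas are standard. The second is Lovász's exterior algebra argument, also used in [BHKST, GLSW].

**Lemma 1.** *Let $S$ act linearly on a space $E$ of dimension $D$. Let $v\in E$ and let $f$ be a linear map on $E$. If $f(vs)\ne0$ for some $s\in S$, then this holds for some product $s$ of fewer than $D$ elements of $X$, possibly empty.*

*Proof.* The span of the vectors $vs$, with $s$ of length at most $n$, increases strictly with $n$ until it stabilises. ∎

**Lemma 2.** *Let $U_1,\dots,U_n$ be $\ell$-dimensional subspaces of $V$. Suppose that for each $i$ some matrix $s_i$ is injective on $U_i$ but on no $U_j$ with $j>i$. Then $n\le\binom d\ell$.*

*Proof.* Let $\omega_i$ span $\bigwedge^\ell U_i$. The map $\bigwedge^\ell s_i$ kills $\omega_j$ for $j>i$, but not $\omega_i$. Hence the $\omega_i$ are linearly independent. ∎

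### Blocks

The *cuts* of a word $w=a_1\cdots a_L$ are $0,\dots,L$. Write $w_{ij}=a_{i+1}\cdots a_j$, with $w_{ii}=1$.

We define nested partitions of the cuts into intervals, called *blocks of level* $0,\dots,d+1$. For $\ell\le d$, each level-$\ell$ block $[x,y]$ will satisfy $\operatorname{rk}w_{xy}\ge\ell$.

The only block of level $0$ is $[0,L]$. Given a block $[x,y]$ of level $\ell\le d$, put $x_1=x$. As long as possible, let $x_{t+1}$ be the least cut in $(x_t,y]$ with $\operatorname{rk}w_{x_tx_{t+1}}=\ell$. This gives $x_1<\dots<x_m$. The *children* of the block are
$$[x_1,x_2-1],\ \dots,\ [x_{m-1},x_m-1],\ [x_m,y],$$
and they have level $\ell+1$. Blocks of level $d+1$ are singletons.

The *steps* of the block are the words $b_t=w_{x_tx_{t+1}}$ for $t<m$. Each step has rank $\ell$, and the length of $b_t$ is the size of the $t$-th child.

Two cuts *split at level $\ell$* if they lie in different children of the same level-$\ell$ block.

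### Colours

Let $\kappa_\ell$ be any function on the cuts. For a cut $i$, let $x_\ell(i)$ be the first cut of its level-$\ell$ block. Let $y_\ell(i)$ be the last cut of that block at which $\kappa_\ell$ takes the value $\kappa_\ell(i)$.

The *level-$\ell$ colour* of $i$ consists of $\kappa_\ell(i)$ and the truth values of the two statements
$$\operatorname{rk}w_{x_\ell(i),\,i}=\ell,\qquad \operatorname{rk}w_{i,\,y_\ell(i)}=\ell .$$
Level $\ell$ is *active* for $i$ if both are true.

**Lemma 3.** *Suppose that $i<j$ lie in distinct, non-adjacent children of a level-$\ell$ block and have the same level-$\ell$ colour. Then $\operatorname{rk}w_{ij}=\ell$, and level $\ell$ is active for both cuts.*

*Proof.* The two cuts share $x=x_\ell$ and $y=y_\ell$, and $x\le i<j\le y$. The words $w_{ij}$, $w_{xj}$ and $w_{iy}$ lie within the block and contain a step, so they have rank $\ell$. Thus the first statement holds for $j$ and the second for $i$. The colours agree, so both statements hold for both cuts. ∎

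## 3. Proof of Theorem A

Counting each of the $d$ levels separately, at a cost of $2^d$ per level, gives the exponent $d^2$. We shall show that $k$ consecutive levels together cost only $2^{O(d)}d^{O(k^2)}$, apart from the contribution of groups.

For a rational idempotent $e$, let $H_e\cong\mathrm{GL}_{\operatorname{rk}e}(\overline{\mathbb Q})$ be the group of matrices with the same kernel and image as $e$. If $H_e\cap C$ is nonempty, it is a closed subsemigroup of an algebraic group, and therefore a subgroup.

Let $\Delta$ be a number with the following property:

> For every finitely generated subgroup $\Gamma$ of $C$ consisting of rational matrices, and every generating set of the finite group $\Gamma/{\sim}$, each element of $\Gamma/{\sim}$ is a product of at most $\Delta$ generators, without inverses.

The empty product is allowed here. If subgroups meet at most $N$ classes, we can take $\Delta=N-1$.

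Let $Y$ be the set of products of between $1$ and $2^d$ elements of $X$. In this section, lengths are measured over $Y$.

### 3.1 Shortening a factor

The next lemma is a Schreier-type rewriting argument, in the spirit of [BHKST].

**Lemma 4.** *Let $b_1,\dots,b_m$ be nonempty words of length at most $M$, each of the same rank $\ell$ as $u=b_1\cdots b_m$. Suppose that $\operatorname{rk}(uzu)=\ell$ for some $z\in S$. Then $u$ is congruent to a nonempty word of length at most $(5\Delta+3)M$. If $\ell=0$, length $M$ suffices.*

*Proof.* If $\ell=0$, then $u=b_1$. Otherwise put $U_t=\operatorname{im}b_t$ and $U=U_m$.

For all $s,t$, the word $uzu$ has a factor $b_s\cdots b_mzb_1\cdots b_t$, which has rank $\ell$. Lemma 1, applied in $\bigwedge^\ell V$, therefore gives $z_{st}\in Y\cup\{1\}$ with $\operatorname{rk}(b_sz_{st}b_t)=\ell$. So the words $\alpha_t=z_{mt}b_t$ and $\beta_t=z_{tm}b_m$ induce isomorphisms $U\to U_t$ and $U_t\to U$, respectively.

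Call the words
$$\mu_t=\alpha_t\beta_t,\qquad \lambda_t=\alpha_tb_{t+1}\beta_{t+1}\quad(t<m),\qquad\text{and}\qquad\beta_m$$
*loops*. Each has length at most $5M$ and induces an automorphism of $U$.

The matrix $\beta_m$ has image $U$ and is injective on $U$. Let $e$ be the projection onto $U$ along $\ker\beta_m$. Since $\beta_m\in H_e\cap C$, we have $e\in C$. Let $\Gamma\le H_e\cap C$ be the group generated by the matrices $e\lambda$, where $\lambda$ is a loop.

As maps $U_t\to U_{t+1}$, composed from left to right, we have $b_{t+1}=\beta_t\mu_t^{-1}\lambda_t\beta_{t+1}^{-1}$. Hence $u=b_1\beta_1g$, where $g\in\Gamma$ is the element acting on $U$ as
$$\mu_1^{-1}\lambda_1\cdots\mu_{m-1}^{-1}\lambda_{m-1}\beta_m^{-1}.$$
Replace $g$ by a congruent product of at most $\Delta$ generators $e\lambda$. All factors $e$ can then be dropped, because $e$ fixes $U$ pointwise. The remaining word has length at most $3M+5\Delta M$. ∎

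### 3.2 Heights

For each $\ell$, fix a composition series $0=W_0^\ell\subset W_1^\ell\subset\cdots$ of the $S$-module $\bigwedge^\ell V$. The *height* of an $\ell$-dimensional subspace $U$ is the least $a$ with $\bigwedge^\ell U\subseteq W^\ell_a$. It lies between $1$ and $2^d$. It cannot increase when we apply an element of $S$ that is injective on $U$.

**Lemma 5.** *Let $u\in S$ have rank $\ell$. Suppose that $U$ and $Uu$ have dimension $\ell$ and the same height. Then $\operatorname{rk}(uzu)=\ell$ for some $z\in S$.*

*Proof.* Let $a$ be the common height, and let $\omega$ span $\bigwedge^\ell U$. Work in the simple module $W^\ell_a/W^\ell_{a-1}$. There $\omega u\ne0$, so $\omega$ is a linear combination of the elements $\omega uz$ with $z\in S$. Applying $u$ shows that $\omega uzu\ne0$ for some $z$. ∎

Fix a geodesic $w$ of length $L$ over $Y$. For each block $[x,y]$ of level $\ell\le d$, choose an $\ell$-dimensional subspace $U_x^\ell$ on which $w_{xy}$ is injective. For $c\in[x,y]$ put
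$$U_c^\ell=U_x^\ell w_{xc},$$
and let $h_\ell(c)$ be the height of $U^\ell_c$. The function $h_\ell$ is non-increasing on the block.

Let $\theta_\ell(c)$ be the value of $h_\ell$ at the last cut of the level-$(\ell+1)$ block containing $c$. Thus $1\le\theta_\ell(c)\le h_\ell(c)$.

**Lemma 6.** *There is a set $I$ of at least $(L+1)/(10^{d+1}(\Delta+1)^d)$ cuts with the following property. If $i<j$ in $I$ split at level $\ell$, then they lie in non-adjacent children, and*
$$h_\ell(j)<\theta_\ell(i).\tag{1}$$

*Proof.* Group the children of a level-$\ell$ block into *runs*, according to the value of $h_\ell$ at their first cut. Consider a run whose largest child has size $M$.

Suppose the run has more than one child. The steps belonging to all but its last child form a geodesic. By Lemma 5, this geodesic satisfies the hypotheses of Lemma 4. So the run has at most $(5\Delta+4)M$ cuts, and at most $2M$ cuts if $\ell=0$. These bounds also hold for a run with one child.

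Select a largest child from each run. Retain either those from the odd-numbered runs or those from the even-numbered runs, whichever have the larger total size. This retains a fraction at least $1/(10(\Delta+1))$ of the block, and at least $1/10$ when $\ell=0$. Starting at level $0$, repeat this inside every retained block. Let $I$ be the set of cuts remaining at level $d+1$. It has the stated size.

If $i<j$ in $I$ split at level $\ell$, an entire run lies between their runs. Its first cut $c$ satisfies $\theta_\ell(i)\ge h_\ell(c)>h_\ell(j)$. ∎

### 3.3 Counting several levels at once

**Lemma 7.** *Let $1\le k\le d$ and $0\le r<r'\le d+1$, with $r'-r\le k$. A level-$r$ block contains at most $16^dd^{2k^2}$ level-$r'$ blocks that meet $I$.*

*Proof.* Choose one cut of $I$ from each of these level-$r'$ blocks. Any two chosen cuts split at a level in $[r,r')$.

For $r\le\ell<R<r'$ and a cut $c$, define
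$$\nu_{R,\ell}(c)=\dim\Bigl(\textstyle\bigwedge^\ell U_c^R\ \cap\ W^\ell_{\theta_\ell(c)-1}\Bigr).$$
Then $0\le\nu_{R,\ell}\le\binom R\ell\le d^{k-1}$. On a level-$R$ block, $\theta_\ell$ is constant, and $w_{cc'}$ maps $U^R_c$ isomorphically onto $U^R_{c'}$. Since the spaces $W^\ell_a$ are $S$-invariant, $\nu_{R,\ell}$ is non-decreasing on such a block.

For $r\le R<r'$, define level-$R$ colours using
$$\kappa_R=\sum_{r\le\ell<R}\nu_{R,\ell}.$$
This function takes at most $d^k$ values. Each summand is non-decreasing on level-$R$ blocks, so
$$\nu_{R,\ell}(y_R(i))=\nu_{R,\ell}(i)\qquad(r\le\ell<R).\tag{2}$$

The colours at the levels in $[r,r')$ divide the chosen cuts into at most $(4d^k)^k$ classes. It suffices to show that each class has at most $4^dd^{k^2}$ elements.

Consider a class with at least two elements. Its members have the same active levels in $[r,r')$, and by Lemma 3 any two of them split at an active level. Let $R$ be the largest active level in $[r,r')$.

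Two members in the same level-$R$ block split exactly at level $R$. By (1) they have different values of $h_R$. So each level-$R$ block contains at most $2^d$ members.

Keep one member from each level-$R$ block that meets the class. Subdivide these according to the vector $(\nu_{R,\ell})_{r\le\ell<R}$. This gives at most $(d^{k-1}+1)^{k-1}\le d^{k^2}$ parts. It remains to show that each part $J$ has at most $2^d$ elements.

For $i\in J$ put $s_i=w_{i,\,y_R(i)}$. This matrix is injective on $U_i^R$. Since $R$ is active, it has rank $R$, so its image is $U^R_{y_R(i)}$. We claim that $s_i$ is not injective on $U_j^R$ whenever $j>i$ lies in $J$. Lemma 2 will then give $|J|\le2^d$.

The cuts $i$ and $j$ split at some level $\ell$ with $r\le\ell<R$. Put $W=W^\ell_{\theta_\ell(i)-1}$. Suppose that $s_i$ is injective on $U^R_j$. Then it embeds $\bigwedge^\ell U_j^R\cap W$ into $\bigwedge^\ell U^R_{y_R(i)}\cap W$. By (2) and the definition of $J$,
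$$\dim\bigl(\textstyle\bigwedge^\ell U_j^R\cap W\bigr)\le\nu_{R,\ell}(i)=\nu_{R,\ell}(j).\tag{3}$$

On the other hand, $R$ is active for $j$, so
$$U_j^\ell\subseteq\operatorname{im}w_{x_R(j),\,j}=U_j^R.$$
By (1), we have $\theta_\ell(j)\le h_\ell(j)\le\theta_\ell(i)-1$. Thus $W$ contains $W^\ell_{\theta_\ell(j)-1}$. It also contains the line $\bigwedge^\ell U_j^\ell$, which lies in $\bigwedge^\ell U_j^R$ but not in $W^\ell_{\theta_\ell(j)-1}$. So the dimension in (3) is at least $\nu_{R,\ell}(j)+1$. This contradiction proves the claim. ∎

Apply Lemma 7 to successive ranges of levels. Together with Lemma 6, it gives
$$L+1\le10^{d+1}(\Delta+1)^d\bigl(16^dd^{2k^2}\bigr)^{\lceil(d+1)/k\rceil}.$$
Take $k=\lceil\sqrt{d/\log_2d}\,\rceil$, and multiply by $2^d$ to return to the alphabet $X$. We obtain
$$\operatorname{diam}\bigl(\langle X\rangle/{\sim}\bigr)\le2^{O(d^{3/2}\sqrt{\log d})}(\Delta+1)^d.\tag{4}$$
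With $\Delta=N-1$, this is the second assertion of Theorem A.

### 3.4 Removing the dependence on the groups

The first assertion of Theorem A follows from (4) and the next proposition.

**Proposition 8.** *If every subgroup of $C$ meets finitely many classes, then one can take $\Delta=2^{O(\sqrt d\log^5d)}$.*

For a finite group $Q$, let $\delta(Q)$ be the largest diameter of a connected undirected Cayley graph of $Q$. We use the following known results.

- **(G1)** If $H\trianglelefteq Q$, then $2\delta(Q)+1\le(2\delta(H)+1)(2\delta(Q/H)+1)$. This follows from Schreier's lemma.
- **(G2)** A permutation group of degree $t$ has $\delta\le2^{O(\sqrt{t\log t})}$ [BS].
- **(G3)** A direct product of $t$ nonabelian simple groups, each with $\delta\le\delta_0$, has $\delta=O(t^3\delta_0^2)$ [BS, §5].
- **(G4)** A simple group of Lie type of rank $n$ over $\mathbb F_q$ has $\delta\le q^{O(n\log^2(n+1))}$ [HMPQ]. It is standard that such a group has an element of order at least $q^{cn}$, for an absolute constant $c>0$.
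- **(G5)** A finite soluble group $Q$ has derived length $O(\log\log(|Q|+2))$ [Gl].

*Proof of Proposition 8.* Let $\Gamma$ be as in the definition of $\Delta$, with identity $e$. Let $G$ be its Zariski closure in $H_e$. Then $G\subseteq C$, so $G/{\sim}$ is a finite group, say of order $n$.

The $n$-th power map of the identity component $G^\circ$ has invertible differential at the identity. Its image therefore contains a dense open set, and so generates $G^\circ$. Thus $G^\circ$ maps trivially to $G/{\sim}$. Since $\Gamma$ meets every component of $G$, the group $\Gamma/{\sim}$ is a quotient of $Q=G/G^\circ$.

It remains to bound word lengths in $Q$. We may regard $\Gamma$ as a subgroup of $\mathrm{GL}_d(\mathbb Q)$. We first bound the order of $Q$ and of its elements by Minkowski's reduction method; compare [GK].

*Reduction modulo a prime.* By Dirichlet's theorem, choose a prime $p>|Q|$ such that:

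- $\Gamma\le\mathrm{GL}_d(\mathbb Z_p)$;
- $p\equiv3\pmod 8$;
- $p$ is a primitive root modulo $r^2$ for every odd prime $r$ dividing $|Q|$.

Suppose $g\in\Gamma$ and $g\equiv1\pmod p$. Then $g^t=\exp(t\log g)$ is a convergent power series in $t\in\mathbb Z_p$. If a polynomial $f$ vanishes on $G^\circ$, then $f(g^t)=0$ for all $t\in|Q|\mathbb Z$. By Strassmann's theorem, $f(g^t)$ vanishes identically. Hence $g\in G^\circ$. It follows that $Q$ is a quotient of a subgroup of $\mathrm{GL}_d(\mathbb F_p)$.

*Orders.* By the choice of $p$, the part of $p^n-1$ composed of primes dividing $|Q|$ divides
$$e_n=2n\prod_{r\text{ prime},\ (r-1)\mid n}r .$$
For $n\le d$ we have $\log e_n=O(\tau(n)\log d)$, where $\tau$ is the divisor function. Since $|Q|$ divides $e_1\cdots e_d$, we get $\log|Q|=O(d\log^2d)$.

For a matrix in $\mathrm{GL}_d(\mathbb F_p)$, let $D$ be the set of degrees of the irreducible factors of its characteristic polynomial. Then $\sum_{n\in D}n\le d$, and the order of the matrix divides a power of $p$ times $\prod_{n\in D}(p^n-1)$. So every element of $Q$ has order dividing $\prod_{n\in D}e_n$ for some such $D$. By Cauchy–Schwarz,
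$$\sum_{n\in D}\tau(n)\le\sqrt d\,\Bigl(\sum_{n\le d}\frac{\tau(n)^2}{n}\Bigr)^{1/2}=O(\sqrt d\log^2d).$$
Hence the largest order $\mu$ of an element of $Q$ satisfies $\log\mu=O(\sqrt d\log^3d)$.

*Diameter.* Let $Q_1$ be the soluble radical of $Q$. Let $Q_2/Q_1=T_1\times\dots\times T_t$ be the socle of $Q/Q_1$, where the $T_i$ are nonabelian simple. Let $Q_3$ be the kernel of the permutation action of $Q$ on $\{T_1,\dots,T_t\}$.

The group $Q_3/Q_2$ embeds in $\prod_i\operatorname{Out}(T_i)$, so it is soluble. By (G5), $Q_1$ and $Q_3/Q_2$ have derived length $O(\log d)$. An abelian section of $Q$ has $\delta\le\mu\log_2|Q|$. By (G1), both soluble groups have $\log\delta=O(\sqrt d\log^4d)$.

Both $t$ and the degrees of the alternating groups among the $T_i$ are $O(\log|Q|)$. By (G2), these alternating groups and $Q/Q_3$ have $\log\delta=O(\sqrt d\log^2d)$.

If $T_i$ is of Lie type, then (G4) gives $n\log q=O(\log\mu)$, and hence $\log\delta(T_i)=O(\sqrt d\log^5d)$. There are only finitely many other nonabelian simple groups.

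Now (G3) and (G1) give $\log\delta(Q)=O(\sqrt d\log^5d)$. Finally, the inverse of a generator is a power of it with nonnegative exponent less than $\mu$. So products of at most $\mu\,\delta(Q)$ generators suffice. ∎

## 4. Proof of Theorem B

We use the following fact about a rational matrix $a$ with finitely many powers:
$$\operatorname{tr}a\in\mathbb Z,\qquad|\operatorname{tr}a|\le\operatorname{rk}a,\qquad\operatorname{tr}a=\operatorname{rk}a\iff a^2=a.\tag{5}$$
Indeed, the nonzero eigenvalues of $a$ are roots of unity, and their Jordan blocks have size one.

Exploiting the small range of the trace goes back to Blichfeldt and Schützenberger. The new point is that, after a colouring with polynomially many colours per level, each level contributes only a bounded integer to the trace. One polynomial of degree $O(d)$ then handles all levels at once.

### 4.1 A finite invariant set

**Lemma 9.** *Let $T$ be a finite monoid of rational matrices, containing the identity matrix, for which $V$ is a direct sum of simple modules. There are a finite $T$-invariant spanning set $Z\subset V$ and a function $\kappa:T\to\{0,\dots,6d^4\}$ with the following property. If $s,t\in T$ satisfy $\operatorname{rk}(st)=\operatorname{rk}s$ and $\kappa(st)=\kappa(s)$, then*
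$$(Z\cap\operatorname{im}s)\,t=Z\cap\operatorname{im}(st).$$

*Proof.* We shall also arrange that $\kappa(st)\ge\kappa(s)$ whenever $\operatorname{rk}(st)=\operatorname{rk}s$. It then suffices to treat a simple module. In general, take the union of the sets $Z$ and the sum of the functions $\kappa$ over the simple summands. So assume that $V$ is simple; here $d=1$ is allowed.

*A bounded set defined by quartics.* Choose $z\in T$ of least nonzero rank, and put $W=\operatorname{im}z$. For $s\in T$, the matrix $zsz$ is zero or has the same rank as $z$. So the restriction of $sz$ to $W$ is zero or an automorphism of $W$. These automorphisms, together with the identity, form a finite group.

Choose a positive definite rational quadratic form $\varphi$ on $W$ that is invariant under this group. Scale it so that $\varphi(v_0)=1$ for some $v_0\in W$. Put
$$K=\{v\in V:\ \varphi(vsz)\in\{0,1\}\text{ for all }s\in T\}.$$
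This set is $T$-invariant and contains $v_0$. It is defined by polynomial equations of degree at most $4$.

The subspace $\{v:vTz=0\}$ is invariant and proper, so it is zero. Therefore the form $\sum_{s\in T}\varphi(vsz)$ is positive definite, and $K$ is bounded.

Let $\Lambda$ be the lattice generated by $v_0T$, and put $Z=K\cap\Lambda$. This set is finite and invariant. It spans $V$, because it contains $v_0T$.

*First invariant.* Let $\eta(s)$ be the dimension of the space of functions on $K\cap\operatorname{im}s$ given by polynomials of degree at most $4$. Then $\eta(s)\le\binom{d+4}4\le5d^4$.

Suppose $\operatorname{rk}(st)=\operatorname{rk}s$. Then $t$ maps $\operatorname{im}s$ isomorphically onto $\operatorname{im}(st)$, and
$$(K\cap\operatorname{im}s)\,t\subseteq K\cap\operatorname{im}(st).\tag{6}$$
Hence $\eta(st)\ge\eta(s)$. If equality holds, the same polynomials of degree at most $4$ vanish on the two sides of (6). Both sides are defined by such polynomials, so they are then equal.

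*Second invariant.* Put $\iota(s)=[\Lambda\cap\operatorname{im}s:\Lambda s]$. If $\operatorname{rk}(st)=\operatorname{rk}s$, then
$$\iota(st)=\iota(s)\cdot[\Lambda\cap\operatorname{im}(st):(\Lambda\cap\operatorname{im}s)\,t].\tag{7}$$

We claim that $\iota(s)\le d!$. Every element of $T$ is a contraction for the norm $\|v\|=\max_{a\in T}|va|$ on $\mathbb R^d$. Let $v_1$ be a shortest nonzero vector of $\Lambda$ in this norm.

By simplicity, $v_1T$ spans $V$. So $v_1Ts$ contains a basis $f_1,\dots,f_\ell$ of $\operatorname{im}s$. These vectors lie in $\Lambda s$ and have norm at most $\|v_1\|$. Thus the open cross-polytope $\{\sum c_if_i:\sum|c_i|<1\}$ contains no nonzero point of $\Lambda$. Its volume in the coordinates $c_i$ is $2^\ell/\ell!$. Minkowski's convex body theorem gives
$$\iota(s)\le\bigl[\Lambda\cap\operatorname{im}s:\textstyle\sum_i\mathbb Zf_i\bigr]\le\ell!,$$
which proves the claim.

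Now put $\kappa(s)=\eta(s)+\lfloor\log_2\iota(s)\rfloor\le6d^4$. When $\operatorname{rk}(st)=\operatorname{rk}s$, neither summand decreases on passing from $s$ to $st$. If the sum is unchanged, then (6) is an equality and the last index in (7) equals $1$. Since $t$ is injective on $\operatorname{im}s$, the assertion about $Z=K\cap\Lambda$ follows. ∎

### 4.2 Long words have idempotent factors

Put
$$L_0=\bigl(28(2d+3)d^4\bigr)^{d+1}(2d^2+1)^{4d}.$$

**Proposition 10.** *Let $T$ be as in Lemma 9. Every word $w$ over $T$ of length at least $L_0$ has an idempotent factor that contains $2d+2$ consecutive nonempty factors, each of the same rank as that idempotent.*

*Proof.* For $0\le\ell\le d$, define level-$\ell$ colours using
$$\kappa_\ell(i)=\kappa(w_{x_\ell(i),\,i}).$$
At each level, also record the position, modulo $2d+3$, of the child containing $i$. Each level has at most $28(2d+3)d^4$ possibilities. So there is a set $J$ of more than $(2d^2+1)^{4d}$ cuts that agree in all these data. Let $\ell_1<\dots<\ell_m$ be their common active levels.

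*Auxiliary matrices.* For an active level $\ell$ and $j\in J$, put $U_j^\ell=\operatorname{im}w_{x_\ell(j),\,j}$. This space has dimension $\ell$, and $w_{j,\,y_\ell(j)}$ maps it isomorphically onto $\operatorname{im}w_{x_\ell(j),\,y_\ell(j)}$. Extend the inverse of this isomorphism to a matrix $B_j^\ell$. For all $i,j\in J$, define
$$E_{ij}^\ell=w_{i,\,y_\ell(i)}\,B_j^\ell .$$
The $J\times J$ matrix $(\operatorname{tr}E^\ell_{ij})$ has rank at most $d^2$.

Suppose that $i$ and $j$, in either order, lie in the same level-$\ell$ block. They share $x=x_\ell$ and $y=y_\ell$, and $\operatorname{im}w_{iy}=\operatorname{im}w_{xy}$. Hence $E_{ij}^\ell$ is the unique matrix $E$ satisfying
$$\operatorname{im}E\subseteq U_j^\ell,\qquad Ew_{jy}=w_{iy}.\tag{8}$$
For such $i,j$ we have the following four properties.

**(a)** *$E^\ell_{jj}$ is a projection onto $U_j^\ell$, so its trace is $\ell$.* This follows from the definition.

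**(b)** *If $i<j$ and $\operatorname{rk}w_{ij}=\ell$, then $E^\ell_{ij}=w_{ij}$.* Indeed, $w_{ij}$ then satisfies (8).

**(c)** *$ZE^\ell_{ij}\subseteq Z$.* Since $\kappa(w_{xj})=\kappa(w_{xy})$, Lemma 9 gives
$$Zw_{iy}\subseteq Z\cap\operatorname{im}w_{xy}=(Z\cap U^\ell_j)\,w_{jy}.$$
Now apply $B_j^\ell$.

**(d)** *If $R>\ell$ is active and $i,j$ lie in the same level-$R$ block, then $\operatorname{rk}(E^R_{ij}-E^\ell_{ij})\le R-\ell$.*

To see this, note that $y_R(i)<y$, because $\operatorname{rk}w_{i,\,y_R(i)}=R>\operatorname{rk}w_{iy}$. So (8) at level $R$ implies $E_{ij}^Rw_{jy}=w_{iy}$. Consequently $E^R_{ij}E^\ell_{jj}$ satisfies (8) at level $\ell$, and equals $E^\ell_{ij}$. The difference is therefore $E^R_{ij}(1-E^\ell_{jj})$. Its image lies in $U^R_j(1-E_{jj}^\ell)$, which has dimension $R-\ell$ because $U_j^\ell\subseteq U_j^R$.

*The polynomial.* Put $\ell_0=0$, and interpret $E^{\ell_0}_{ij}$ as zero. For $1\le s\le m$, define
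$$n_s=\ell_s-\ell_{s-1},\qquad G_s(i,j)=\operatorname{tr}E^{\ell_s}_{ij}-\operatorname{tr}E^{\ell_{s-1}}_{ij}.$$
By (a), $G_s(i,i)=n_s$.

A matrix that maps $Z$ into itself has finitely many powers, so its trace is an integer. It also has operator norm at most $1$ for the norm with unit ball $\operatorname{conv}(\pm Z)$. The difference of two such matrices therefore has all eigenvalues of modulus at most $2$. By (c) and (d),
$$G_s(i,j)\in\mathbb Z\cap[-2n_s,2n_s]\quad\text{if $i,j$ lie in the same level-$\ell_s$ block.}\tag{9}$$

Define a $J\times J$ matrix by
$$\Pi(i,j)=\prod_{s=1}^m\ \prod_{\substack{c\in\mathbb Z,\ |c|\le2n_s\\ c\ne n_s}}\bigl(G_s(i,j)-c\bigr).$$
It is an entrywise product of $\sum_s4n_s\le4d$ matrices, each of rank at most $2d^2+1$. Hence
$$\operatorname{rk}\Pi\le(2d^2+1)^{4d}<|J|.$$
The diagonal entries of $\Pi$ are nonzero, so $\Pi$ cannot be triangular. Thus $\Pi(i,j)\ne0$ for some $i<j$.

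Let $i$ and $j$ split at level $\ell$. The positions of their children differ by a nonzero multiple of $2d+3$. So $w_{ij}$ contains $2d+2$ consecutive steps of rank $\ell$. By Lemma 3, $w_{ij}$ has rank $\ell$, and $\ell$ is active.

For each $s$ with $\ell_s\le\ell$, statement (9) and $\Pi(i,j)\ne0$ force $G_s(i,j)=n_s$. Summing over these $s$ and using (b), we get $\operatorname{tr}w_{ij}=\ell$. By (5), $w_{ij}$ is idempotent. ∎

### 4.3 Conclusion of the proof

Suppose that $S$ is finite. Choose a composition series $0=V_0\subset\dots\subset V_h=V$, where $h\le d$. Write $\bar s$ for the action of $s\in S$ on $\bigoplus_cV_c/V_{c-1}$. Proposition 10 applies to $T=\{\bar s:s\in S\}$.

For any $s_1,\dots,s_h\in S$,
$$\operatorname{rk}(s_1\cdots s_h)\le\sum_{c=1}^h\operatorname{rk}\bigl(s_{h+1-c}\text{ on }V_c/V_{c-1}\bigr).\tag{10}$$
Indeed, $Vs_1$ lies in the sum of $V_{h-1}$ and a space whose dimension is the rank of $s_1$ on $V/V_{h-1}$. Now apply induction to $s_2\cdots s_h$ on $V_{h-1}$.

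Put $D=(d^2+1)^{2d}$. Let $Y$ now be the set of products of between $1$ and $D$ elements of $X$. Suppose that some geodesic over $Y$ has length at least $L_0$.

By Proposition 10, it has a factor $u$ such that $\bar u$ is idempotent, say of rank $\ell$. Moreover, $u$ contains consecutive nonempty factors $b_1,\dots,b_{2d+2}$ with $\operatorname{rk}\bar b_t=\ell$. On each composition factor, the rank of $b_t$ is at least that of $u$. The totals agree, so these ranks are equal.

Write $u=xzy$, where $z=b_{d+1}b_{d+2}$. Each of $x$ and $y$ contains $d$ consecutive words $b_t$, so both have rank at most $\ell$ by (10). Also $\operatorname{tr}u=\operatorname{tr}\bar u=\ell$. By (5), $u$ is an idempotent of rank $\ell$. Its kernel is $\ker x$ and its image is $\operatorname{im}y$.

For $t\in S$, put
$$f(t)=\prod_{c=-\ell}^{\ell-1}\bigl(\operatorname{tr}(xty)-c\bigr).$$
By (5), $f(t)\ne0$ exactly when $xty$ is an idempotent of rank $\ell$. Such an idempotent has kernel $\ker x$ and image $\operatorname{im}y$, so it equals $u$.

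The function $f$ is linear in $(1,t)^{\otimes2\ell}$. This tensor lies in the $S$-module $(\mathbb Q\oplus\mathbb Q^{d\times d})^{\otimes2\ell}$, which has dimension at most $D$. Since $f(z)\ne0$, Lemma 1 gives $t\in Y\cup\{1\}$ with $f(t)\neq0$, and so $xty=u$. But $z$ has length at least $2$, so this shortens the geodesic, a contradiction.

The diameter over $X$ is therefore at most $DL_0$. For $d\ge2$,
$$DL_0\le(2d^4)^d\,(98d^5)^{3d/2}\,(26d^8)^d\le(2d)^{20d}.$$
This proves Theorem B. ∎

## 5. Proofs of Theorems C and D

The next lemma is a form of the factorisation theorem of Jacob, Reutenauer and Okniński; see [O2]. We include a proof.

**Lemma 11.** *A word with no nonempty rank-stable factor has at most $2^{d(d-1)}$ cuts.*

*Proof.* Matrices of rank $0$ or $d$ are rank-stable. So every block of level $0$ or $d$ has just one child.

Consider a block of level $\ell$, where $0<\ell<d$, with steps $b_1,\dots,b_{m-1}$. For $t\le m-2$, the matrix $b_{t+1}$ is injective on $\operatorname{im}b_t$. For $t'>t$, the factor $b_{t+1}\cdots b_{t'}$ has kernel $\ker b_{t+1}$ and image $\operatorname{im}b_{t'}$. It is not rank-stable, so $b_{t+1}$ is not injective on $\operatorname{im}b_{t'}$.

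By Lemma 2, the number of children is $m\le\binom d\ell+2\le2^d$. Multiplying over the $d-1$ levels gives the result. ∎

**Proof of Theorem C.** Let $w$ be a geodesic of length $L$ over $X$. Fix a cut $i$ and a rank $\ell$. Consider the factors $w_{ij}$, with $j>i$, that are rank-stable and have rank $\ell$.

They have a common kernel, and the image of each is complementary to that kernel. So they generate a rank-stable semigroup. They are geodesics of different lengths, hence pairwise incongruent. Thus there are at most $N$ of them, and at most one if $\ell=0$.

At most $dN+1$ nonempty rank-stable factors therefore start at any given cut. Choosing greedily from left to right, we find at least $(L+1)/(dN+2)$ cuts such that $w_{ij}$ is not rank-stable for any two chosen cuts $i<j$.

Regard the factors between consecutive chosen cuts as letters, and apply Lemma 11. This gives
$$L+1\le(dN+2)\,2^{d(d-1)}\le2^{d^2}N.\qquad∎$$

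**Proof of Theorem D.** Necessity is clear. For sufficiency we use uniformly recurrent words, in the manner of de Luca and Varricchio [dLV]. Okniński [O1] proved a related reduction for the growth of linear semigroups.

We show by descending induction on $\ell$ that geodesics over $X$ of rank at least $\ell$ have bounded length. This is vacuous for $\ell=d+1$.

Split a geodesic of rank at least $\ell$ as we split a level-$\ell$ block. By induction, its steps belong to a fixed finite set $F$ of words, and the part after the last step has bounded length.

Suppose that the number of steps is unbounded. By compactness, there is an infinite word over $F$ all of whose nonempty finite factors are, as words over $X$, geodesics of rank $\ell$. Passing to a minimal subshift, we may assume that each of its factors recurs with bounded gaps.

Fix a two-letter factor $bb'$ of this word, and cut the word in the middle of every occurrence of $bb'$. Only finitely many different pieces occur between consecutive cuts. Each piece has kernel $\ker b'$ and image $\operatorname{im}b$. These subspaces are complementary, because $\operatorname{rk}(bb')=\ell$.

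The pieces therefore generate a finitely generated stable subsemigroup. It contains geodesics of unbounded length, so it meets infinitely many classes. This contradicts the hypothesis and completes the induction. The case $\ell=0$ shows that the quotient is finite. ∎
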